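\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Dimension-free estimates of unimodal convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the density of every isotropic unimodal convolution semigroup on $\Rd$ from above and below, at all times and points, with constants independent of the semigroup and of the dimension. The bounds match up to a dilation arbitrarily close to $1$, and they determine the $d$-th root of the density asymptotically exactly as $d\to\infty$.
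\end{abstract}

\section{Introduction}

Transition densities of L\'evy processes are seldom explicit, and two-sided bounds have to serve in their place. We consider an isotropic unimodal L\'evy process $X$ in $\Rd$, $d\ge1$. This means that the law of each $X_t$, $t>0$, has a radial nonincreasing density $p_t$ on $\Rd\setminus\{0\}$. By \cite{W}, these are the processes with L\'evy--Khintchine exponent
\[
\psi(\xi)=\frac{\sigma^2}{2}|\xi|^2+\int_\Rd(1-\cos\langle\xi,y\rangle)\,\nu(y)\,dy,
\]
where $\sigma\ge0$ and $\nu$ is radial and nonincreasing. Bogdan, Grzywny and Ryznar \cite[Theorem~21, Corollary~23]{BGR} proved that
\begin{equation}\label{common}
p_t(x)\approx p_t(0)\wedge[t\nu(x)]
\end{equation}
if $\psi$ has global weak lower and upper scalings with exponents in $(0,2)$. Here $\approx$ means that the ratio stays between positive constants. They also gave a local version, and left open the endpoint indices $0$ and $2$.

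Several endpoint classes have been settled since. Mimica \cite{M} treated subordinate Brownian motions with index up to $2$, and Bae, Kang, Kim and Lee \cite{BKKL} treated jump kernels of mixed polynomial growth. Grzywny, Ryznar and Trojan \cite{GRT} treated exponents in a de Haan class and gave general one-sided bounds. Asymptotic formulas are known under regular variation \cite{CGT}, and for light tails on the line \cite{KK}; see also the survey \cite{S}.

Each of these two-sided estimates needs a regularity assumption. When an exponential factor occurs in \cite{M,BKKL}, the upper and lower bounds carry different constants in the exponent. Moreover, the dimension is always fixed. In fact \eqref{common} misses the exponential order of $p_t$ in $d$: for the Cauchy process its two sides differ by the factor $2^{(d+1)/2}$ at $|x|=t$.

We give an estimate which needs no assumption and has the right order in $d$. Let $B_r$ be the open ball of radius $r$ about $0$, let $|B_r|$ be its volume, and let $U=(U^1,\dots,U^d)$ be uniform in $B_1$. We identify radial functions with their right-continuous profiles. For $s,v>0$ put
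\[
M(s)=\int_\Rd\min\{\nu(y),\nu(s)\}\,dy,\qquad R(v)=\inf\{s>0:M(s)\le v\}.
\]
Let $\Phi(z)=\E\exp(\sqrt{2dz}\,U^1)$ for $z\ge0$, and $\Phi(z)=e^{dz/(d+2)}$ for $z<0$. The small jumps of $X$ enter through the Legendre transform
\[
I_{t,v}(T)=\sup_{w\in\R}\,[wT-tF_v(w)],\qquad F_v(w)=d\sigma^2w+\int_v^\infty[\Phi(wR(u)^2)-1]\,du .
\]
The large jumps enter through an elementary function which depends neither on $X$ nor on $d$. Let $\ell(x)=x-1-\log x$. For $T\ge0$, $r>0$ and $s=(s_1,\dots,s_N)$ put
\begin{equation}\label{defE}
\cE(T;s;r)=\sup_{\tau_1,\dots,\tau_N>0}\Big[\ell\Big(\frac{r^2}{T+\tau_1+\dots+\tau_N}\Big)-\sum_{i=1}^N\ell\Big(\frac{s_i^2}{\tau_i}\Big)\Big].
\end{equation}
Zero entries of $s$ are deleted first, and $\ell(r^2/0)=\infty$. For an integer $k\ge1$ we define
\begin{equation}\label{defG}
G^k_t(r)=\frac{t^k}{|B_r|}\int\limits_{0<v_1<\dots<v_k}\exp\Big(-tv_k-\inf_{T\ge0}\Big[I_{t,v_k}(T)+\frac d2\,\cE(T;s;r)\Big]\Big)\,dv,
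\end{equation}
where $s=(R(v_1),\dots,R(v_k))$. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{summary}
(d+k)^{-Ck}\Lambda^{-d}\,p_t(\Lambda x)\le G^k_t(|x|)\le(d+k)^{Ck}\Lambda^{d}\,p_t(x/\Lambda),\qquad\Lambda=1+\frac Ck,
\end{equation}
for all $t>0$ and $x\ne0$, with an \emph{absolute} constant $C$. Gaussian parts, finite L\'evy measures and unbounded densities are allowed.

For $k=1$ we get a single integral which determines $p_t^{1/d}$ up to an absolute constant and an absolute dilation. In the setting of \eqref{common} the dilation can be dropped, so nothing is lost in comparison with \cite{BGR} (Corollary~\ref{doubling}). For large $k$ the dilation is close to $1$, so the constants in exponential factors are captured. For $k$ of order $\sqrt{d/\log d}$ we obtain $p_t^{1/d}$ with relative error $O(\sqrt{\log d/d})$ in both the value and the argument (Corollary~\ref{highd}).

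We do not obtain $p_t\approx G^k_t$ without a dilation. This is false in general, and the order $1/k$ in \eqref{summary} is optimal for $G^k_t$ (Proposition~\ref{sharp}). Remark~\ref{knap} shows an obstacle faced by every dilation-free formula. We do not know whether the factor $(d+k)^{Ck}$ is optimal.

Some of our tools are classical. Separating the largest summands and bounding the rest exponentially is the method of Hahn and Klass \cite{HK} and of Hitczenko and Montgomery-Smith \cite{HM} for tails of sums. We order the jumps as Ferguson and Klass do \cite{FK}, and we use Cram\'er's change of measure. The passage to dimension $d+2$ was used for unimodal processes by Kulczycki and Ryznar \cite{KR}. What has to be added in high dimension is the geometry of the jumps. Independent jumps are almost orthogonal, and bending them either outward or inward has a cost of order $d$. The function $\cE$ measures this cost.

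The paper is organized as follows. In Section~\ref{sec:uni} we write $X_t$ as a sum of uniform vectors in balls and study exponential tilts of such sums. In Section~\ref{sec:geo} we estimate their densities for fixed radii. In Section~\ref{sec:est} we average over the radii, prove \eqref{summary} and discuss its sharpness.

\section{Unimodality}\label{sec:uni}

Throughout, $n=d+2$ and the integer $k\ge1$ is fixed. The letters $c,C$ denote positive absolute constants, and $\Lambda$ denotes a number of the form $1+C/k$. All three may change from line to line. We write $a\lesssim b$ if
\[
a\le e^{C\Delta}b,\qquad\text{where}\quad\Delta=d/k+k\log(d+k).
\]
In particular $\Lambda^d\lesssim1$.

Let $u_s=\mathbf 1_{B_s}/|B_s|$ for $s>0$, and $u_0=0$. The measure $m(ds)=-|B_s|\,d\nu(s)$ satisfies $\nu=\int u_s\,m(ds)$ and $m((s,\infty))=M(s)$. Hence $\nu=\int_0^\infty u_{R(v)}\,dv$, and $R^2$ is integrable at infinity. Let $v_1<v_2<\dots$ be a Poisson process of rate $t$ on $(0,\infty)$. Then $X_t$ has the law of
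\begin{equation}\label{series}
\sigma\sqrt t\,W+\sum_jR(v_j)U_j,
\end{equation}
where $W$ is standard Gaussian, the $U_j$ are copies of $U$, and all are independent.

A \emph{configuration} $\cc$ consists of a number $\varsigma\ge0$ and a square-summable sequence of radii $R_j\ge0$. With it we associate the isotropic vector
\[
Z=\varsigma W'+\sum_jR_j\theta_j\in\R^n,
\]
where $W'$ is standard Gaussian in $\R^n$, the $\theta_j$ are uniform on the unit sphere of $\R^n$, and all are independent. The first $d$ coordinates of $\theta_j$ form a copy of $U$. Therefore $\varsigma W+\sum R_jU_j$ has the law of $|Z|U$, with $U$ independent of $Z$. Its density at $|x|=r>0$ is $D_\cc(r)/|B_r|$, where
\begin{equation}\label{defD}
D_\cc(r)=\E\big[(r/|Z|)^d;\ |Z|>r\big].
\end{equation}
These functions are right-continuous, so inequalities between them extend from almost all $r$ to all $r$. Clearly,
\begin{equation}\label{mono}
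D_\cc\le1\quad\text{and}\quad r^{-d}D_\cc(r)\ \text{ is nonincreasing}.
\end{equation}
By \eqref{series}, $|B_r|p_t(r)=\E D_\cc(r)$ for the random configuration $\varsigma=\sigma\sqrt t$, $R_j=R(v_j)$.

For $z\ge0$ we have $\Phi(z)={}_0F_1(;n/2;dz/2)$. Thus
\[
z\Phi''+\frac n2\Phi'=\frac d2\Phi,\qquad\Phi(z)=\prod_l(1+a_lz),\qquad a_l>0,\quad\sum_la_l=\frac dn,
\]
by the product formula for Bessel functions \cite[\S15.41]{Wa}. It follows that $\Phi(z)\le e^{dz/n}$, that $\vartheta=\Phi'/\Phi$ decreases on $[0,\infty)$, and that $z\vartheta(z)$ increases. Also, $\Phi$ is convex and $C^1$ on $\R$. For $w\ge0$ we always write $\lambda=\sqrt{2dw}$. The function
\[
\rho\mapsto\log\Phi(w\rho^2)=\log\E e^{\lambda\rho U^1}
\]
is nondecreasing and $\lambda$-Lipschitz on $[0,\infty)$.

We shall compare $\log\Phi$ with
\[
\omega(z)=\min_{y>0}\Big[\frac d2\,\ell(1/y)+zy\Big],\qquad z\ge0 .
\]
The minimum is attained at the positive root $y=y(z)$ of $\frac{2z}dy^2+y=1$, and $\omega'=y$. For $w\ge0$ and $s>0$ we get
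\begin{equation}\label{omegamin}
\omega(ws^2)=\min_{\tau>0}\Big[\frac d2\,\ell(s^2/\tau)+w\tau\Big],\quad\text{attained at }\tau=s^2y(ws^2).
\end{equation}
The next estimate is of the same kind as Amos' bounds for ratios of Bessel functions \cite{A}.

\begin{lemma}\label{bessel}
For $z\ge0$ we have $\log\Phi(z)\le\omega(z)\le\log\Phi((1+1/k)z)+C\log(k+1)$.
\end{lemma}
\begin{proof}
The equation for $\Phi$ reads $\frac{2z}d\vartheta^2+\vartheta=1-\frac2d(z\vartheta)'$, and $0\le(z\vartheta)'\le\vartheta$. Subtracting it from the equation for $y$, we get
\[
0\le(y-\vartheta)\Big(1+\frac{2z}d(y+\vartheta)\Big)\le\frac2d\vartheta .
\]
Since $1+2zy/d=1/y$, this gives $0\le y-\vartheta\le2y^2/d\le\min\{2/d,1/z\}$. Hence
\[
0\le\omega(z)-\log\Phi(z)\le1+\log_+(2z/d).
\]
Let $z'=(1+1/k)z$ and $b=\sqrt{2z'/d}$. If $b\le1$, then we are done. Otherwise $y(z')\ge1/(2b)$, so $\omega(z')-\omega(z)\ge z'y(z')/(k+1)\ge b/(4k+4)$. Finally, $1+2\log b-b/(4k+4)\le C\log(k+1)$.
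\end{proof}

The proof also shows that for $s>0$, as $w\to\infty$,
\begin{equation}\label{limits}
\frac{\lambda s^2y(ws^2)}d,\quad\frac{\lambda s^2\vartheta(ws^2)}d,\quad\frac{\omega(ws^2)}\lambda,\quad\frac{\log\Phi(ws^2)}\lambda\quad\text{all tend to }s.
\end{equation}

We next record two bounds for the probability of being near the mean. We reserve the symbol $\Lambda_0$ for $1+32/k$.

\begin{lemma}\label{window}
\textup{(a)} If $\E\xi=1$ and $\Var\xi\le v\le4$, then
\[
\p\Big(1-\frac1{2k}<\xi\le1+\frac1{2k}+4kv\Big)\ge ck^{-2}.
\]
\textup{(b)} Let $\xi$ be the sum of a constant not smaller than $\xi_0\ge0$ and of the points of a Poisson point process on $(0,\xi_0/k]$. If $\bar\xi=\E\xi\in(0,\infty)$, then
\[
\p(\bar\xi/\Lambda_0\le\xi\le\Lambda_0\bar\xi)\ge ck^{-1/2}.
\]
\end{lemma}
\begin{proof}
(a) Let $\eta=1/(2k)$ and $q=\eta^2/(\eta^2+v)$. Cantelli's inequality gives $\p(\xi>1-\eta)\ge q$. Chebyshev's inequality gives $\p(\xi>1+\eta+2v/\eta)\le q/2$.

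(b) Let $j=\max\{k,32\}$ and $b=\bar\xi/j$. Suppose first that $\xi_0/k\le b$. Then $v^2:=\Var\xi\le b\bar\xi$. It suffices to show that $\p(|\xi-\bar\xi|\le16b)\ge j^{-1/2}$. If $v\le8b$, this follows from Chebyshev's inequality.

If $v>8b$, we use the Berry--Esseen inequality for compound Poisson laws \cite{KS}, which extends to infinite intensity by passing to the limit. It shows that the distribution function of $(\xi-\bar\xi)/v$ is within $b/v$ of the standard normal one. The normal law gives mass at least $3b/v$ to $[-8b/v,8b/v]$. So $\p(|\xi-\bar\xi|\le8b)\ge b/v\ge j^{-1/2}$.

If $\xi_0/k>b$, then $k<32$ and $\xi\ge k\bar\xi/32\ge\bar\xi/\Lambda_0$. As $\Lambda_0\ge2$, Markov's inequality ends the proof.
\end{proof}

\begin{lemma}\label{tilt}
Fix a nonzero configuration and $w\ge0$. Let $\Q$ be the probability with density proportional to $e^{\lambda Z^1}$, and let
\[
\Theta=d\varsigma^2+\sum_jR_j^2\vartheta(wR_j^2),\qquad\beta^2=\frac{2w}d\Theta^2+\Theta,\qquad K=\max\{d,\lambda\beta\}.
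\]
Then
\[
\Q\Big(1-\frac1{2k}<\frac{|Z|^2}{\beta^2}\le1+\frac1{2k}+\frac{Ck}K\Big)\ge ck^{-2}.
\]
\end{lemma}
\begin{proof}
The summands of $Z$ remain independent under $\Q$. Differentiate $\zeta\mapsto\log\Phi(R_j^2|\zeta|^2/2d)$ at $\zeta=\lambda e_1$, and put $\vartheta_j=R_j^2\vartheta(wR_j^2)/d$. We find that $R_j\theta_j$ has mean $b_je_1$ with $b_j=\lambda\vartheta_j$. Its covariance matrix is diagonal, with first entry at most $\vartheta_j$ and the other entries equal to $\vartheta_j$. The same holds for the Gaussian summand, with $\vartheta_0=\varsigma^2$.

Thus $Z$ has mean $be_1$ with $b=\lambda\Theta/d$. Its covariance $A$ satisfies $\|A\|\le\Theta/d$ and $\Theta\le\tr A\le n\Theta/d$. Since $\Theta/d\le\beta^2/K$, the number $\alpha^2=\E_\Q|Z|^2=b^2+\tr A$ satisfies
\[
\beta^2\le\alpha^2\le\beta^2(1+2/K).
\]
Let $Y_j$ be the centered summands, $Y_0$ being the Gaussian one. For $j\ge1$ we have $|Y_j|^2=R_j^2-b_j^2-2b_jY_j^1$. Hence
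\[
|Z|^2-\alpha^2=2bY_0^1+2\sum_{j\ge1}(b-b_j)Y_j^1+(|Y_0|^2-n\varsigma^2)+2\sum_{0\le i<j}\langle Y_i,Y_j\rangle .
\]
The terms are uncorrelated and $0\le b_j\le b$. Therefore
\[
\Var_\Q|Z|^2\le4b^2\|A\|+2\tr A^2\le4\alpha^2\Theta/d\le4\alpha^4/K .
\]
We apply Lemma~\ref{window}(a) to $|Z|^2/\alpha^2$.
\end{proof}

\section{Sums of uniform vectors in balls}\label{sec:geo}

We denote the bracket in \eqref{defE} by $h(\tau)$, and we put $\tau_*=T+\sum\tau_i$.

\begin{lemma}\label{calc}
Let $T\ge0$, $s_1,\dots,s_N>0$, $S_0=\sum s_i^2$ and $S=S_0+T>0$.
\begin{itemize}
\item[\textup{(i)}] The function $h$ is concave in $(1/\tau_1,\dots,1/\tau_N)$. We have $\cE(T;s;r)\ge0$, with equality if $r^2=S$.
\end{itemize}
In the remaining statements we assume that $r^2\le S$ and $0<r'\le r$.
\begin{itemize}
\item[\textup{(ii)}] The supremum in \eqref{defE} may be restricted to $\tau_i\ge s_i^2$.
\item[\textup{(iii)}] $0\le[\cE(T;s;r)+\log r^2]-[\cE(T;s;r')+\log r'^2]\le r^2/S$.
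\item[\textup{(iv)}] If $T'\ge0$ and $r'^2\le S_0+T'$, then
\[
\cE(T';s;r')\le\cE(T;s;r)+2\log\frac r{r'}+\log_+\frac{S_0+T'}S .
\]
\item[\textup{(v)}] If $T=\sum_jb_j^2$ for a finite sequence $b$ of positive numbers, then
\[
\cE(0;(s,b);r)\le\cE(T;s;r)+2\max_jb_j^2/S .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta_i=1/\tau_i$. Up to an affine function of $\beta$, $h$ equals $\log(\tau_*\prod\beta_i)+r^2/\tau_*$. For $T>0$ we have $\tau_*\prod\beta_i=T\det(\operatorname{diag}\beta+T^{-1}\mathbf 1\mathbf 1^{\top})$, which is log-concave in $\beta$. The function $1/\tau_*$ is a multiple of a harmonic mean, so it is concave. The case $T=0$ follows by a limit. Next,
\begin{equation}\label{grad}
\frac{\partial h}{\partial\tau_i}=\frac{s_i^2-m_i}{\tau_i^2},\qquad m_i=\tau_i(1-\mu\tau_i),\qquad\mu=\frac1{\tau_*}\Big(1-\frac{r^2}{\tau_*}\Big).
\end{equation}
At $\tau_i=s_i^2$ we have $h=\ell(r^2/S)\ge0$, and this point is critical if $r^2=S$. This proves (i).

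Let $r^2\le S\le L$, and let $\tau$ maximize $h$ on the box $\prod[s_i^2,L]$. On this box $\mu\ge0$, so $\partial h/\partial\tau_i\ge0$ whenever $\tau_i=s_i^2$. Consequently, at the maximizer,
\begin{equation}\label{kkt}
m_i\le s_i^2\quad\text{for all }i,\qquad m_i=s_i^2\quad\text{unless }\tau_i=L .
\end{equation}
By concavity, $\tau$ maximizes $h$ on $(0,L]^N$. Letting $L\to\infty$ we get (ii).

By (ii) we may assume that $\tau_*\ge S$. Replacing $r'$ by $r$ increases $h+\log r^2$ by $(r^2-r'^2)/\tau_*$, which gives (iii). On $[r'^2,\infty)$ the derivative of $\tau_*\mapsto\ell(r'^2/\tau_*)$ lies in $[0,1/\tau_*]$. So $\cE(T';s;r')\le\cE(T;s;r')+\log_+[(S_0+T')/S]$, and (iv) follows from (iii).

To prove (v), let $\tau_j'\ge b_j^2$ be the variable attached to $b_j$. Put $x_j=b_j^2/S$ and $z_j=1-b_j^2/\tau'_j\in[0,1)$. The bracket for $(0;(s,b))$ exceeds the bracket for $(T;s)$ by at most
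\[
\sum_j\Big[\log\Big(1+\frac{\tau_j'-b_j^2}S\Big)-\ell\Big(\frac{b_j^2}{\tau_j'}\Big)\Big]=\sum_j\big[\log(1-(1-x_j)z_j)+z_j\big].
\]
The $j$-th term is at most $x_jz_j-(1-x_j)^2z_j^2/2$. This is at most $2x_j^2$, as one sees by considering $x_j\le1/2$ and $x_j>1/2$ separately. Since $\sum x_j\le1$, we obtain (v).
\end{proof}

The next lemma realizes the cost $\cE$ by an explicit polygonal line.

\begin{lemma}\label{chain}
Let $\cc$ have $\varsigma=0$ and positive radii $s_1,\dots,s_N$, where $N\le2k+1$. If $r^2\le S=\sum s_j^2$, then $e^{-\frac d2\cE(0;s;r)}\lesssim D_\cc(r/\Lambda)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{calc}(iii) and \eqref{mono} we may assume that $r^2\ge S/k$. Take the maximizer $\tau$ from \eqref{kkt} with $T=0$ and $L=dS$. Then $0\le\mu\tau_*<1$, $m_j>0$ and $\sum(s_j^2-m_j)/\tau_j\le1/d$. Also,
\[
\sum_j(m_j/\tau_j-1)=-\mu\tau_*=r^2/\tau_*-1 .
\]
Therefore
\begin{equation}\label{primal}
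\cE(0;s;r)\ge h(\tau)\ge-\log\Pi+\sum_j\log\frac{s_j^2}{m_j}-\frac1d,\qquad\Pi=\frac{r^2}{\tau_*}\prod_j\frac{\tau_j}{m_j}.
\end{equation}
Let $\cc'$ be the configuration with radii $\sqrt{m_j}$. Since $u_{s_j}\ge(m_j/s_j^2)^{d/2}u_{\sqrt{m_j}}$, we have $D_\cc\ge\prod(m_j/s_j^2)^{d/2}D_{\cc'}$. By \eqref{primal} it remains to show that $\Pi^{d/2}\lesssim D_{\cc'}(r/\Lambda)$.

Put $t_j=\tau_1+\dots+\tau_j$ and $\rho_j^2=t_j(1-\mu t_j)$. Then $\rho_1^2=m_1$ and $\rho_N=r$. For $j\ge2$,
\[
\rho_j^2=\rho_{j-1}^2+m_j+2\rho_{j-1}\sqrt{m_j}\,c_j,\qquad c_j=-\frac{\mu t_{j-1}\tau_j}{\rho_{j-1}\sqrt{m_j}},
\]
and
\[
1-c_j^2=\frac{1-\mu t_j}{(1-\mu t_{j-1})(1-\mu\tau_j)}>0 .
\]
So $c_j=\cos\gamma_j$ for some $\gamma_j\in[\pi/2,\pi)$. The product of these expressions telescopes to $\prod_{j\ge2}\sin^2\gamma_j=\Pi$.

Let $Z_j=\sum_{i\le j}\sqrt{m_i}\,\theta_i$. The angles $\Gamma_j$ between $Z_{j-1}$ and $\theta_j$, $j\ge2$, are independent. Their density on $(0,\pi)$ is proportional to $\sin^d\gamma$, and it is at least $\frac12\sin^d\gamma$. Let $\zeta=1/(4dk^2)$. On $[\gamma_j-\zeta,\gamma_j]$ we have $\sin^d\gamma\ge(\cos\zeta\sin\gamma_j)^d\ge\frac12\sin^d\gamma_j$. Hence, with probability at least $(\zeta/4)^{N-1}\Pi^{d/2}$, we have $|\Gamma_j-\gamma_j|\le\zeta$ for all $j$.

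By the triangle inequality in the plane, $|Z_j|$ is $1$-Lipschitz as a function of $|Z_{j-1}|$, and $\sqrt{m_j}$-Lipschitz as a function of $\Gamma_j$. On the above event we thus have
\[
\big||Z_N|-r\big|\le\zeta\sum_j\sqrt{m_j}\le\zeta\sqrt{NS}<\frac r{2dk}.
\]
Since $(4/\zeta)^{N-1}\lesssim1$, formula \eqref{defD} gives the claim with $\Lambda=1+1/k$.
\end{proof}

We now allow infinitely many small radii and a Gaussian part.

\begin{lemma}\label{fixed}
Let $\cc$ consist of $\varsigma\ge0$, radii $s_1\ge\dots\ge s_k\ge0$, and further radii $R_j\le s_k$. Put
\begin{equation}\label{defSigma}
S_0=\sum_{i=1}^ks_i^2,\qquad\Sigma=d\varsigma^2+\frac dn\sum_jR_j^2 .
\end{equation}
If $0<r^2\le S_0+\Sigma$, then $D_\cc(r)\lesssim e^{-\frac d2\cE(\Sigma;s;r)}\lesssim D_\cc(r/\Lambda)$.
\end{lemma}
\begin{proof}
We start with the upper bound. Let $g_\tau$ and $\tilde g_\tau$ be the centered Gaussian densities on $\Rd$ and on $\R^n$ with variance $\tau/d$ in each coordinate. Then
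\[
|B_r|g_\tau(r)=\kappa^{-1}e^{-\frac d2\ell(r^2/\tau)},\qquad\kappa=\Gamma(1+d/2)(2e/d)^{d/2}\in[1,3\sqrt d].
\]
In particular $u_s\le\kappa e^{\frac d2\ell(s^2/\tau)}g_\tau$ for all $s,\tau>0$. Take $\tau_i\ge s_i^2$ for the nonzero $s_i$. The convolution of the corresponding $u_{s_i}$ is at most
\[
\kappa^k(1+1/k)^{d/2}\exp\Big(\frac d2\sum_i\ell(s_i^2/\tau_i)\Big)\,g_{\tau^{(0)}},\qquad\tau^{(0)}=(1+1/k)\sum_i\tau_i\ge(k+1)s_k^2 .
\]
(If all the $s_i$ vanish, then $Z$ is Gaussian and the bound is clear.)

We add the further radii one at a time. Let $x=dR^2/(n\tau)\le1/2$. Since $\Phi(z)\le e^{dz/n}$, for $y\in\R^n$ we have
\[
\E\tilde g_\tau(y-R\theta_1)\le\tilde g_\tau(y)\,e^{-nx/2}e^{xd|y|^2/(2\tau)}=\Big(\frac{e^{-x}}{1-x}\Big)^{n/2}\tilde g_{\tau/(1-x)}(y).
\]
Projecting onto $\Rd$, we get $g_\tau*u_R\le e^{nx^2/2}g_{\tau/(1-x)}$. Define
\[
x_j=\frac{dR_j^2}{n\tau^{(j-1)}}\le\frac12,\qquad\tau^{(j)}=\frac{\tau^{(j-1)}}{1-x_j}.
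\]
The increments of $\tau^{(j)}$ lie between $dR_j^2/n$ and $2R_j^2$, and
\[
\sum_jx_j^2\le s_k^2\sum_j\frac{x_j}{\tau^{(j-1)}}=s_k^2\sum_j\Big(\frac1{\tau^{(j-1)}}-\frac1{\tau^{(j)}}\Big)\le\frac1k .
\]
We pass to the limit in $j$ and convolve with the Gaussian part. This yields
\[
D_\cc(r)\lesssim\exp\Big(\frac d2\sum_i\ell(s_i^2/\tau_i)-\frac d2\,\ell(r^2/\tau')\Big)
\]
for some $\tau'\ge\Sigma+\sum\tau_i\ge r^2$. The function $\ell(r^2/\cdot)$ increases on $[r^2,\infty)$, so Lemma~\ref{calc}(ii) gives the upper bound.

For the lower bound we may assume that $\Sigma>0$, by Lemma~\ref{chain}. Let $S=S_0+\Sigma$. Each further radius contributes at most $S/k$ to $\Sigma$, and the Gaussian summand can be split into independent pieces with the same property. So we can divide all these summands into at most $k+1$ groups with contributions $\Sigma_g\in(0,2S/k]$.

Let $b_g$ be the length of the sum of the $g$-th group in $\R^n$. The projection of this sum onto $\Rd$ has the law of $b_gU$. Hence $D_\cc=\E D_{(s,b)}$, where $(s,b)$ is the configuration with radii $s_i$, $b_g$ and no Gaussian part. By Lemma~\ref{tilt} with $w=0$, with probability at least $(ck^{-2})^{k+1}$ we have
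\[
1-\frac1{2k}<\frac{b_g^2}{\Sigma_g}\le1+\frac1{2k}+\frac{Ck}d\qquad\text{for all }g .
\]
On this event let $T'=\sum b_g^2$ and $r'^2=(1-\frac1{2k})r^2\le S_0+T'$. By Lemma~\ref{calc}(v) and (iv),
\[
\cE(0;(s,b);r')\le\cE(T';s;r')+C\Big(\frac1k+\frac1d\Big)\le\cE(\Sigma;s;r)+C\Big(\frac1k+\frac kd\Big).
\]
Lemma~\ref{chain}, applied to $(s,b)$ at $r'$, ends the proof.
\end{proof}

\section{Estimates of the transition density}\label{sec:est}

\subsection{Conditioning on the largest jumps}

We fix $t>0$ and condition on $v_1,\dots,v_k$ in \eqref{series}. In this subsection $\p$ and $\E$ refer to the conditional law. Let $s_i=R(v_i)$ and $\varsigma=\sigma\sqrt t$. The further radii $R(v_j)$, $j>k$, do not exceed $s_k$. The nonzero ones form a Poisson point process, whose intensity we call $m_0$. We keep the notation \eqref{defSigma}, and write
\[
F=tF_{v_k},\qquad I=I_{t,v_k},\qquad V=F'(0)=\E\Sigma,
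\]
\[
D(r)=\E D_\cc(r),\qquad H(r)=\sup_{T\ge0}e^{-I(T)-\frac d2\cE(T;s;r)}.
\]
The function $D$ satisfies \eqref{mono}. The function $F$ is convex and $C^1$, and $F(w)=\log\E e^{w\Sigma}$ for $w\le0$. Thus $I\ge0$, $I(V)=0$, $I$ is nonincreasing on $[0,V]$, and
\begin{equation}\label{cher}
\p(\Sigma\le T)\le e^{-I(T)},\qquad T\le V .
\end{equation}
If $S_0+V=0$, then $D=H=0$, so we assume that $S_0+V>0$. We treat the inward range $r^2\le S_0+V$ and the outward range $r^2>S_0+V$ separately.

\begin{lemma}\label{inward}
If $0<r^2\le S_0+V$, then $D(r)\lesssim H(r)\lesssim D(r/\Lambda)$.
\end{lemma}
\begin{proof}
If $S_0=0$, then $\Sigma=V$ and $I=\infty$ off $V$, so Lemma~\ref{fixed} applies directly. Let $S_0>0$, $T_0=(r^2-S_0)_+$ and $\chi(T)=\frac d2\cE(T;s;r)$. By Lemma~\ref{calc}, $\chi(T_0)=0$ if $T_0>0$, and
\begin{equation}\label{chi}
0\le\chi(T')-\chi(T)\le\frac d2\log\frac{S_0+T'}{S_0+T},\qquad T_0\le T\le T' .
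\end{equation}
It follows that the supremum defining $H(r)$ may be restricted to $[T_0,V]$.

Let $\hat\Sigma$ be the point of $[T_0,V]$ nearest to $\Sigma$. By Lemma~\ref{fixed}, \eqref{chi} and the bound $D_\cc\le1$, we have $D(r)\lesssim\E e^{-\chi(\hat\Sigma)}$. Put $T_1=T_0$ if $V\le16d^2S_0$, and $T_1=\max\{T_0,V/2\}$ otherwise. We cover $[T_1,V]$ by at most $Cd\log(d+1)$ subintervals $[T,T']$ with $S_0+T'\le(1+1/d)(S_0+T)$. By \eqref{cher} and \eqref{chi}, each of them contributes to $\E e^{-\chi(\hat\Sigma)}$ at most
\[
e^{-\chi(T)-I(T')}\le e^{1/2}H(r).
\]
The event $\hat\Sigma<T_1$ can occur only if $y=V/S_0>16d^2$ and $\Sigma\le V/2$. Since $F(w)\le Vw+VS_0w^2/2$ for $w\le0$, we have $\p(\Sigma\le V/2)\le e^{-y/8}$. So this event contributes at most
\[
e^{-y/8}(1+y)^{d/2}e^{-\chi(V)}\le e^{-\chi(V)}\le H(r).
\]
This proves that $D(r)\lesssim H(r)$.

For the converse take $T\in[T_0,V]$ with $I(T)<\infty$, and let $S=S_0+T$. We claim that
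\begin{equation}\label{Stilt}
\p(S/\Lambda_0\le S_0+\Sigma\le\Lambda_0^2S)\ge ck^{-1/2}e^{-I(T)}.
\end{equation}
If $\Lambda_0S\ge S_0+V$, this follows from Lemma~\ref{window}(b) for $\xi=S_0+\Sigma$ and $\xi_0=S_0$.

Otherwise there is $w<0$ with $S_0+F'(w)=\Lambda_0S$, because $F'(-\infty)\le T$ when $I(T)<\infty$. Let $d\Q=e^{w\Sigma-F(w)}d\p$. Under $\Q$ the further radii are still Poisson, and $S_0+\Sigma$ has mean $\Lambda_0S$. By Lemma~\ref{window}(b), $\Q(S\le S_0+\Sigma\le\Lambda_0^2S)\ge ck^{-1/2}$. On this event $\Sigma\ge T$, so $d\p/d\Q\ge e^{F(w)-wT}\ge e^{-I(T)}$. This proves \eqref{Stilt}.

On the event in \eqref{Stilt} we have $r'^2:=r^2/\Lambda_0\le S_0+\Sigma$. By Lemma~\ref{calc}(iv), $\cE(\Sigma;s;r')\le\cE(T;s;r)+C/k$. Lemma~\ref{fixed} at $r'$ now gives $e^{-I(T)-\chi(T)}\lesssim D(r/\Lambda)$.
\end{proof}

In the outward range we use the two functions
\begin{align*}
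K_\Phi(r)&=\inf_{w\ge0}\exp\Big(F(w)+\sum_i\log\Phi(ws_i^2)-\log\Phi(wr^2)\Big),\\
K_\omega(r)&=\inf_{w\ge0}\exp\Big(F(w)+\sum_i\omega(ws_i^2)-\omega(wr^2)\Big).
\end{align*}
Let $\Lambda_*=\sqrt{1+1/k}$. Lemma~\ref{bessel} and the monotonicity of $F$ give
\begin{equation}\label{KK}
K_\Phi(\Lambda_*r)\lesssim K_\omega(r)\lesssim K_\Phi(r/\Lambda_*).
\end{equation}
For the second inequality, given $w$ in $K_\Phi$, we use $w/\Lambda_*^2$ in $K_\omega$.

\begin{lemma}\label{dual}
We have $H\le K_\omega$. If $r^2>S_0+V$, and either $V>0$ or $r<\sum s_i$, then $H(r)=K_\omega(r)$.
\end{lemma}
\begin{proof}
Let $w,T\ge0$ and $\tau_i=s_i^2y(ws_i^2)$. By \eqref{omegamin},
\begin{equation}\label{weak}
\frac d2\,\cE(T;s;r)\ge\frac d2\,h(\tau)\ge\omega(wr^2)-\sum_i\omega(ws_i^2)-wT .
\end{equation}
Adding $I(T)\ge wT-F(w)$ we get $H\le K_\omega$.

Under the additional assumptions there is $w>0$ such that
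\[
r^2y(wr^2)=\sum_is_i^2y(ws_i^2)+F'(w).
\]
Indeed, the left side is the larger one at $w=0$. It is the smaller one for large $w$, by \eqref{limits} and $F'(w)\ge V$. Take $T=F'(w)$, so that $I(T)=wT-F(w)$. Then $\tau_*=r^2y(wr^2)$, and the second inequality in \eqref{weak} is an equality. By \eqref{omegamin}, the derivatives of $\ell(r^2/\cdot)$ at $\tau_*$ and of $\ell(s_i^2/\cdot)$ at $\tau_i$ all equal $-2w/d$. So $\tau$ is a critical point of $h$, and the first inequality in \eqref{weak} is an equality by Lemma~\ref{calc}(i). Thus $H(r)\ge K_\omega(r)$.
\end{proof}

\begin{lemma}\label{outward}
If $r^2>S_0+V$, then $D(\Lambda r)\lesssim H(r)\lesssim D(r/\Lambda)$.
\end{lemma}
\begin{proof}
By isotropy, for $w\ge0$,
\[
\E\Phi(w|Z|^2)=\E e^{\lambda Z^1}=e^{F(w)}\prod_i\Phi(ws_i^2)=:\mathcal M(w).
\]
By \eqref{defD} and Markov's inequality, $D\le K_\Phi$. If $V=0$ and $r\ge\sum s_i$, then $D(\Lambda_*r)=0$. Otherwise $D(\Lambda_*r)\lesssim H(r)$ by \eqref{KK} and Lemma~\ref{dual}.

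Let $\Lambda_1=(1+1/k)\Lambda_0$. For the converse we first prove that
\begin{equation}\label{reverse}
K_\Phi(\Lambda_1a)\lesssim D(a/\Lambda_1)\qquad\text{if }a>0,\ a^2>S_0+V .
\end{equation}
If $V=0$ and $a\ge\sum s_i$, then the left side vanishes by \eqref{limits}. Otherwise put
\[
\Theta_0(w)=\sum_is_i^2\vartheta(ws_i^2),\qquad\bar\Theta(w)=\Theta_0(w)+F'(w).
\]
There is $w>0$ with $\frac{2w}d\bar\Theta^2+\bar\Theta=a^2$. Indeed, the left side is at most $S_0+V$ at $w=0$. As $w\to\infty$ it tends to $\infty$ if $V>0$, and to $(\sum s_i)^2$ if $V=0$.

Let $d\Q=e^{\lambda Z^1}d\p/\mathcal M(w)$. Under $\Q$ the further radii form a Poisson point process with intensity $\Phi(ws^2)\,m_0(ds)$. Given all the radii, $\Q$ is the tilt of Lemma~\ref{tilt}. The quantity $\Theta$ of that lemma is now random, with $\Q$-mean $\bar\Theta$. Since $z\vartheta(z)$ increases, each further radius contributes at most $\Theta_0/k$ to $\Theta$. By Lemma~\ref{window}(b), with $\Q$-probability at least $ck^{-1/2}$ we have $\Theta/\bar\Theta\in[1/\Lambda_0,\Lambda_0]$, and hence $\beta/a\in[1/\Lambda_0,\Lambda_0]$. Lemma~\ref{tilt} then shows that the event
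\[
A=\Big\{\frac a{\Lambda_1}<|Z|\le\Lambda_1a\Big(1+\frac{Ck}{\max\{d,\lambda a\}}\Big)\Big\}
\]
satisfies $\Q(A)\ge ck^{-5/2}$. On $A$ we have
\[
\Big(\frac a{\Lambda_1|Z|}\Big)^d\ge\Lambda_1^{-2d}e^{-Ck},\qquad\Phi(w|Z|^2)\le e^{Ck}\Phi(w\Lambda_1^2a^2),
\]
the second bound coming from the Lipschitz property of $\log\Phi(w\rho^2)$. By isotropy,
\[
\Q(A)=\frac{\E[\Phi(w|Z|^2);A]}{\mathcal M(w)}\le\frac{e^{Ck}\Phi(w\Lambda_1^2a^2)}{\mathcal M(w)}\,\p(A).
\]
Therefore $K_\Phi(\Lambda_1a)\lesssim\p(A)\lesssim D(a/\Lambda_1)$, which is \eqref{reverse}.

Now let $a=r/(\Lambda_*\Lambda_1)$. If $a^2>S_0+V$, then Lemma~\ref{dual}, \eqref{KK} and \eqref{reverse} give $H(r)\lesssim D(a/\Lambda_1)$. Otherwise $r_1=\sqrt{S_0+V}$ lies in $[a,r)$, and $H(r_1)=1$ by Lemma~\ref{calc}(i). By Lemma~\ref{inward} and \eqref{mono},
\[
H(r)\le1=H(r_1)\lesssim D(r_1/\Lambda)\lesssim D(a/\Lambda).\qedhere
\]
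\end{proof}

\subsection{The main estimate and its sharpness}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $d,k\ge1$ be integers and $\Lambda=1+C/k$. For every isotropic unimodal L\'evy process in $\Rd$, all $t>0$ and all $x\in\Rd\setminus\{0\}$,
\[
(d+k)^{-Ck}\Lambda^{-d}\,p_t(\Lambda x)\le G^k_t(|x|)\le(d+k)^{Ck}\Lambda^d\,p_t(x/\Lambda).
\]
\end{theorem}
\begin{proof}
Let $r=|x|$. By Lemmas~\ref{inward} and~\ref{outward} and by \eqref{mono}, there is one number $\Lambda=1+C/k$ such that
\[
D(\Lambda r)\lesssim H(r)\lesssim D(r/\Lambda)
\]
for all $v_1,\dots,v_k$. The vector $(v_1,\dots,v_k)$ has density $t^ke^{-tv_k}$ on $\{0<v_1<\dots<v_k\}$. Integration against this density turns $D(\rho)$ into $|B_\rho|p_t(\rho)$, and $H(r)$ into $|B_r|G^k_t(r)$. Thus
\[
e^{-C\Delta}p_t(\Lambda x)\le G^k_t(r)\le e^{C\Delta}p_t(x/\Lambda).
\]
These inequalities persist when $\Lambda$ increases. Since $(1+C')^{d/k}\le(1+C'/k)^d$ for every $C'>0$, enlarging the constant gives the stated form.
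\end{proof}

Choosing $k=\lceil\sqrt{d/\log(d+1)}\,\rceil$ balances the two terms of $\Delta$, and we obtain the following result.

\begin{corollary}\label{highd}
For this $k$ and $\varepsilon=C\sqrt{\log(d+1)/d}$, with $C$ absolute, every isotropic unimodal L\'evy process in $\Rd$ satisfies
\[
\frac{p_t((1+\varepsilon)x)^{1/d}}{1+\varepsilon}\le G^k_t(|x|)^{1/d}\le(1+\varepsilon)\,p_t\Big(\frac x{1+\varepsilon}\Big)^{1/d},\qquad t>0,\ x\ne0 .
\]
\end{corollary}

When the density is doubling, the case $k=1$ gives comparability in the usual sense.

\begin{corollary}\label{doubling}
If $t>0$, $A\ge1$ and $p_t(x)\le A\,p_t(2x)$ for all $x\ne0$, then
\[
C^{-d}A^{-C}G^1_t(|x|)\le p_t(x)\le C^dA^CG^1_t(|x|),\qquad x\ne0 .
\]
\end{corollary}

By \cite[Corollary~24]{BGR}, this applies under the assumptions of \eqref{common}, with $A$ independent of $t$. We end by showing that in general the dilation cannot be smaller than of order $1/k$.

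\begin{proposition}\label{sharp}
Let $d,k\ge1$, $\sigma=0$, $\nu=u_1$ and $|x|=k+1/2$. Then
\[
\lim_{t\to0}\frac{G^k_t(|x|)}{p_t\big(x/(1+\frac1{2k})\big)}=\infty .
\]
\end{proposition}
\begin{proof}
The point in the denominator has length $k$, so at least $k+1$ jumps are needed to reach it. Hence the denominator is at most $t^{k+1}/|B_1|$.

Let $t\le1$, $r=k+1/2$ and $v_k<1/2$. Then all $s_i$ equal $1$, $0<V\le1$ and $r^2>S_0+V$. Moreover,
\[
e^{F(w)}\ge e^{t\Phi(w)/2-1}\ge e^{-1}(t\Phi(w)/2)^{3/4},\qquad w\ge0 .
\]
By Lemma~\ref{dual},
\[
H(r)\ge e^{-1}(t/2)^{3/4}\inf_{w\ge0}\exp\Big(\frac34\log\Phi(w)+k\omega(w)-\omega(wr^2)\Big).
\]
The infimum is positive, since by \eqref{limits} the exponent is asymptotic to $\lambda/4$. Integrating over $v_k<1/2$ shows that $G^k_t(r)/t^{k+3/4}$ stays away from $0$ as $t\to0$.
\end{proof}

\begin{remark}\label{knap}
The following difficulty does not depend on our choice of formula. Let $\sigma=0$ and $\nu=\sum_{j=1}^N\delta^{c_j}u_{r_j}$, with $c_j,r_j>0$. A convolution of $n_j$ copies of $u_{r_j}$, $j\le N$, is positive at $x\neq0$ exactly when $|x|<\sum n_jr_j$. The compound Poisson series therefore gives
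\[
\lim_{\delta\to0}\frac{\log p_1(x)}{\log\delta}=\min\Big\{\sum_jn_jc_j:\ n_j\in\{0,1,2,\dots\},\ \sum_jn_jr_j>|x|\Big\}.
\]
So any estimate valid for all unimodal processes up to a constant factor, with no dilation, must contain the exact solution of this integer knapsack problem. Knapsack problems arise in a similar way in heavy-tailed large deviations \cite{CBRZ}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{A} D.~E. Amos, Computation of modified Bessel functions and their ratios, \emph{Math. Comp.} 28 (1974), 239--251.

\bibitem{BKKL} J. Bae, J. Kang, P. Kim, J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, \emph{Ann. Probab.} 47 (2019), 2830--2868.

\bibitem{BGR} K. Bogdan, T. Grzywny, M. Ryznar, Density and tails of unimodal convolution semigroups, \emph{J. Funct. Anal.} 266 (2014), 3543--3571; arXiv:1305.0976.

\bibitem{CBRZ} B. Chen, J. Blanchet, C.-H. Rhee, B. Zwart, Efficient rare-event simulation for multiple jump events in regularly varying random walks and compound Poisson processes, arXiv:1706.03981.

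\bibitem{CGT} W. Cygan, T. Grzywny, B. Trojan, Asymptotic behavior of densities of unimodal convolution semigroups, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5623--5644.

\bibitem{FK} T.~S. Ferguson, M.~J. Klass, A representation of independent increment processes without Gaussian components, \emph{Ann. Math. Statist.} 43 (1972), 1634--1643.

\bibitem{GRT} T. Grzywny, M. Ryznar, B. Trojan, Asymptotic behaviour and estimates of slowly varying convolution semigroups, \emph{Int. Math. Res. Not.} (2019); arXiv:1606.04178.

\bibitem{HK} M.~G. Hahn, M.~J. Klass, Approximation of partial sums of arbitrary i.i.d. random variables and the precision of the usual exponential upper bound, \emph{Ann. Probab.} 25 (1997), 1451--1470.

\bibitem{HM} P. Hitczenko, S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, \emph{Ann. Probab.} 29 (2001), 447--466.

\bibitem{KK} V. Knopova, A. Kulik, Exact asymptotic for distribution densities of L\'evy functionals, \emph{Electron. J. Probab.} 16 (2011); arXiv:0911.4683.

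\bibitem{KS} V. Korolev, I. Shevtsova, An improvement of the Berry--Esseen inequality with applications to Poisson and mixed Poisson random sums, \emph{Scand. Actuar. J.} (2012), 81--105.

\bibitem{KR} T. Kulczycki, M. Ryznar, Gradient estimates of harmonic functions and transition densities for L\'evy processes, \emph{Trans. Amer. Math. Soc.} 368 (2016), 281--318.

\bibitem{M} A. Mimica, Heat kernel estimates for subordinate Brownian motions, \emph{Proc. Lond. Math. Soc.} 113 (2016), 627--648.

\bibitem{S} \emph{Unimodal L\'evy processes: heat kernels, potential kernels, exit times, and survival probabilities}, preprint, arXiv:2612.46163.

\bibitem{W} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes, \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 487--499.

\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

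\end{thebibliography}

\end{document}
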